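\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Dcal}{\mathscr{D}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Qcal}{\mathscr{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ddc}{dd^c}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{Sharp bounds for the hyperbolicity of symmetric powers}
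\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolicity level $h(X)$ of a complex projective variety counts how many of its symmetric powers are Brody hyperbolic. Garcia-Fritz and Pasten proved that $h(X)\ge\sigma/2$, where $\sigma$ measures the positivity of the cotangent bundle. We prove the optimal linear bound, in a form that applies to every hyperbolic variety. We then prove a multiplicative bound, with optimal constant $1/\eu$, which involves tangent planes of all dimensions. As applications we find the order of magnitude of $h$ for general complete intersections, and for the preimages of any subvariety of an abelian variety under the multiplication maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The hyperbolicity level}
This paper is concerned with lower bounds for the \emph{hyperbolicity level} $h(X)$ of a complex projective variety $X$. This is the greatest $n\ge 0$ for which the symmetric power $X^{(n)}$ receives no non-constant holomorphic map from $\C$. Over a number field, Lang's conjecture predicts that $X$ has only finitely many points of degree at most $h(X)$.

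Let $X$ be smooth and let $\Acal$ be very ample. Write $\sigma(X,\Acal)$ for the supremum of the ratios $a/m\ge0$ such that the sections of $S^m\Omega^1_X\otimes\Acal^{-a}$ have no common zero at a non-zero tangent vector (and $0$ if there is no such ratio). The main theorem of Garcia-Fritz and Pasten \cite[Theorem 1.7]{GP}, who introduced $h(X)$, is
\begin{equation}\label{EqnGP}
h(X)\ge \sigma(X,\Acal)/2.
\end{equation}
An earlier criterion of Cadorel, Campana and Rousseau \cite{CCR} allows jet differentials of any order, but it needs $a/m>2n(n-1)$ to reach $X^{(n)}$.

The bound \eqref{EqnGP} has two limitations. It says nothing unless $\Omega^1_X$ is ample, and it is linear in the positivity, while in higher codimension one expects $h(X)$ to behave multiplicatively, as the degree does. We remove both limitations, with optimal constants. As in \cite{GP}, we work with algebroid maps.

\subsection{Notation and algebroid maps}
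Varieties are complex, projective, reduced and of positive dimension. They may be singular or reducible. The unit disc is $\D$.

An \emph{algebroid map of degree $n$} is a holomorphic map $f\colon B\to X$ from a connected Riemann surface endowed with a proper holomorphic map $\pi\colon B\to\C$ of degree $n$. We call it \emph{primitive} if $f$ is injective on a general fibre of $\pi$. Given a non-constant $F\colon\C\to X^{(n)}$, normalize the curve $\{(z,x):x\in F(z)\}$ and take a component on which $x$ is not constant. This shows that \emph{$X$ always receives a non-constant primitive algebroid map of degree at most $h(X)+1$}; cf.\ \cite[Proposition 1.4]{GP}. In the other direction, pencils of linear sections give
\begin{equation}\label{EqnUpper}
h(X)+1\le\deg Y\quad\text{for every irreducible $Y\subseteq X\subseteq\Pro^M$ with $\dim Y>0$.}
\end{equation}

\subsection{Main results}
Let $\Lcal$ be an ample line sheaf on $X$, with a positive curvature form $\omega$. Let $\kappa(X,\Lcal)$ be the supremum of the $t\ge0$ for which there is a constant $C$ with
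\begin{equation}\label{EqnKappa}
t\int_{|z|<\rho}\log\frac{\rho}{|z|}\,u^*\omega\le\log\frac1{1-\rho^2}+C
\end{equation}
for all holomorphic $u\colon\D\to X$ and all $\rho<1$. This is a uniform variant of the growth index of Ru and Sibony \cite{RS}. It does not depend on the metric, it can only increase on subvarieties, and $\kappa(X,\Lcal^k)=\kappa(X,\Lcal)/k$.

Let $E_{k,m}$ be the sheaf of Green--Griffiths jet differentials of order $k$ and weight $m$, so that $E_{1,m}=S^m\Omega^1_X$. A jet is \emph{regular} if its first derivative is not zero.

\begin{proposition}\label{PropKappa}
\leavevmode
\begin{itemize}
\item[(i)] $\kappa(X,\Lcal)>0$ if and only if $X$ is hyperbolic.
\item[(ii)] Let $X$ be smooth and $a,k,m\ge1$. If the sections of $E_{k,m}\otimes\Lcal^{-a}$ have no common zero at a regular jet, then $\kappa(X,\Lcal)\ge a/m$. In particular $\kappa(X,\Lcal)\ge\sigma(X,\Lcal)$.
\end{itemize}
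\end{proposition}

We say that $\Lcal$ \emph{separates $n$ points} if any $n$ distinct points of $X$ impose independent conditions on $H^0(X,\Lcal)$. Conditions of this type are standard in the study of gonality \cite{BDELU}.

\begin{theorem}[Linear bound]\label{ThmLinear}
Let $n\ge2$ and let $\Lcal$ be an ample line sheaf on a variety $X$. If $\Lcal$ separates $n$ points and $\kappa(X,\Lcal)\ge2$, then $X^{(n)}$ is hyperbolic. Consequently, for every hyperbolic variety $X$ and every very ample $\Acal$,
\[
h(X)\ge\lfloor\kappa(X,\Acal)/2\rfloor+1.
\]
\end{theorem}

This contains \eqref{EqnGP} and gains the boundary case. For jet differentials with no common regular zero and $n\ge 2$, it replaces the condition $a/m>2n(n-1)$ of \cite{CCR} by $a/m\ge2(n-1)$.

To go beyond linear bounds we use tangent planes as well as tangent lines. Let $X\subseteq\Pro^M$ and $1\le j<M$. Let $\G_j$ be the Grassmannian of $j$-planes in $\Pro^M$ and let $\F_j\subseteq\Pro^M\times\G_j$ be the variety of pointed $j$-planes. Write $\omega_0$ and $\omega_j$ for the Fubini--Study forms of $\Pro^M$ and of the Pl\"ucker embedding of $\G_j$. Let $u\colon U\to X$ be a non-constant holomorphic map from a connected Riemann surface. A holomorphic map $\Lambda\colon U\to\G_j$ is \emph{tangent to $u$} if $\Lambda(b)$ contains the tangent line of $u$ at $b$ whenever $du(b)\neq0$. Let $\tau_j(X)$ be the supremum of the $t\ge0$ for which there is a smooth function $\varphi$ on $\F_j$ with
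\begin{equation}\label{EqnTau}
t\,u^*\omega_0\le\Lambda^*\omega_j+\ddc\varphi(u,\Lambda)\quad\text{for all such pairs }(u,\Lambda).
\end{equation}
Thus $\tau_j(X)$ measures how fast a $j$-plane has to turn if it stays tangent to a curve in $X$. For smooth $X$ there is an algebraic lower bound:
\begin{itemize}
\item Let $I_j\subseteq\F_j$ consist of the $(x,\Lambda)$ such that $x\in X$ and $\Lambda$ contains a line tangent to $X$ at $x$. If the class of $\omega_j-t\omega_0$ is nef on $I_j$, then $\tau_j(X)\ge t$. Indeed $(u,\Lambda)$ takes values in $I_j$, and the class is a limit of ample classes, which have semipositive representatives.
\item We have $I_1=\Pro(\Omega^1_X)$, and the Pl\"ucker sheaf restricts to the tautological sheaf twisted by $\Ocal_X(2)$. Hence $\tau_1(X)\ge\sigma(X,\Ocal(1))+2$ when $\sigma(X,\Ocal(1))>0$.
\end{itemize}

\begin{theorem}[Multiplicative bound]\label{ThmMult}
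Let $X\subseteq\Pro^M$ be a variety and $1\le c<M$. Let $a_1,\dots,a_c$ be positive real numbers such that $\tau_j(X)\ge1+a_j+\dots+a_c$ for $1\le j\le c$. Then
\[
h(X)+1\ \ge\ \Big(1+\frac1M\Big)^{-M}\prod_{j=1}^c(1+a_j)\ >\ \frac1{\eu}\prod_{j=1}^c(1+a_j).
\]
In particular, if $t_1\ge\dots\ge t_c>1$ and $\tau_j(X)\ge t_j$ for all $j\le c$, then $h(X)+1>t_1\cdots t_c/(\eu\,c^c)$.
\end{theorem}

Up to the constant, \eqref{EqnGP} is the case $c=1$. Both theorems are sharp.

\begin{theorem}[Optimality]\label{ThmSharp}
\leavevmode
\begin{itemize}
\item[(i)] For every real $s>0$ and every $N\ge1$ there are a smooth variety $X$ of dimension $N$ and a very ample $\Acal$ with $\kappa(X,\Acal)\ge s$ and $h(X)=\lfloor s/2\rfloor+1$. For $N=1$ one can also have $\sigma(X,\Acal)\ge s$.
\item[(ii)] In Theorem \ref{ThmMult}, $1/\eu$ cannot be replaced by a larger absolute constant, even for smooth curves with $h(X)$ arbitrarily large.
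\end{itemize}
\end{theorem}

\subsection{Applications}
Our first application concerns complete intersections. Here ``general'' refers to a non-empty Zariski open set.

\begin{theorem}[Complete intersections]\label{ThmCI}
For every $M\ge2$ there is $\epsilon_M>0$ such that, for all $c<M$ and all $d_1\ge\dots\ge d_c\ge1$, a general complete intersection $X\subseteq\Pro^M$ of multidegree $(d_1,\dots,d_c)$ satisfies
\[
\epsilon_M\,d_1\cdots d_c\le h(X)+1\le d_1\cdots d_c.
\]
\end{theorem}

The bounds in \cite{CCR} have order $\sqrt{d_1}$, and \eqref{EqnGP} cannot give more than $O(d_1)$. For algebraic curves in $X$, asymptotically sharp multiplicative bounds on the gonality are due to Chen, Church and Zhao \cite{CCZ}. Those bounds exclude rational curves from $X^{(n)}$, whereas we exclude all entire curves. The recent sharp degree bounds in Kobayashi's conjecture \cite{GHX} concern the inequality $h(X)\ge1$.

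Next let $X$ be a subvariety of an abelian variety $A$, and put $X_\ell=[\ell]^{-1}(X)$. When $X$ is a smooth complete intersection with ample cotangent bundle, \cite[Theorem 1.9]{GP} gives $h(X_\ell)\gg\ell^2$. We find the true exponent, for every $X$. For irreducible $Y\subseteq A$ let $\langle Y\rangle$ be the smallest translate of an abelian subvariety containing $Y$, and set
\[
\delta(X)=\min\{\dim\langle Y\rangle-\dim Y\ :\ Y\subseteq X\text{ irreducible},\ \dim Y>0\}.
\]

\begin{theorem}[Subvarieties of abelian varieties]\label{ThmAb}
For every subvariety $X$ of an abelian variety $A$ there is a constant $C>0$ such that for all $\ell\ge1$
\[
C^{-1}\ell^{2\delta(X)}\le h(X_\ell)+1\le C\,\ell^{2\delta(X)}.
\]
In particular, if $A$ is simple, the exponent is $2\operatorname{codim}X$.
\end{theorem}

We do not determine the best constants in these two applications.

\section{Nevanlinna theory and bounds for algebroid maps}

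\subsection{Basic notation}
Put $\ddc=\frac{i}{\pi}\partial\bar\partial$, so that $\ddc\log|z|$ is the Dirac mass at $0$. Let $\pi\colon B\to\C$ have degree $n$. For a $(1,1)$-form or divisor $\alpha$ and a function $\psi$ on $B$, put
\[
T(\alpha,r)=\frac1n\int_1^r\frac{dt}{t}\int_{|\pi|<t}\alpha,\qquad
\mu_r(\psi)=\frac1n\int_0^{2\pi}\sum_{\pi(b)=r\eu^{i\theta}}\psi(b)\,\frac{d\theta}{2\pi}.
\]
These are unchanged by pull-back to a finite ramified cover of $B$. We usually omit $r$, and $O(1)$ means bounded as $r\to\infty$. For a hermitian vector bundle $\Fcal$ on $B$ we write $T(\Fcal)=T(c_1(\det\Fcal))$. Subbundles and quotients carry the induced metrics. For a non-zero morphism $s\colon\Mcal\to\Mcal'$ of hermitian line bundles, Jensen's formula reads
\begin{equation}\label{EqnJensen}
T(\Mcal)+T(\operatorname{div}s)=T(\Mcal')+\mu_r(\log\|s\|)+O(1).
\end{equation}
The ramification term is $N_\Ram=T(\operatorname{div}d\pi)$, and the height of $f$ is $T_f(\Lcal)=T(f^*\Lcal)$. For maps $f$ to $\Pro^M$ and $\Lambda$ to $\G_j$ we write $T_f=T(f^*\omega_0)$ and $T_\Lambda=T(\Lambda^*\omega_j)$.

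\subsection{Two ramification bounds}
The first bound takes the place of the tautological inequality used in \cite{GP}.

\begin{lemma}\label{LemLower}
Every non-constant algebroid map $f\colon B\to X$ satisfies
\[
\limsup_{r\to\infty}N_\Ram/T_f(\Lcal)\ge\kappa(X,\Lcal).
\]
\end{lemma}

\begin{proof}
We may assume that \eqref{EqnKappa} holds for some $t>0$. Then $X$ is hyperbolic, because for a non-constant entire curve $g$ the discs $u(z)=g(Rz)$ would violate \eqref{EqnKappa} as $R\to\infty$. So for each $b\in B$ there is a universal covering $p_b\colon\D\to B$ with $p_b(0)=b$. The Poincar\'e form $\omega_\D=-\ddc\log(1-|z|^2)$ descends to a form $\omega_B$. Write $f^*\omega=\eta\,\omega_B$. The function $\eta$ is smooth, and it is bounded by Brody's theorem \cite{Brody}.

Fix $0<\rho<1$ and put $\lambda=-\log(1-\rho^2)$. Then $\nu=\lambda^{-1}\log^+(\rho/|z|)\,\omega_\D$ is a radial probability measure. The function $G(z)=\log|z|-\int\log|z-w|\,d\nu(w)$ is radial and integrable, and it vanishes for $|z|\ge\rho$. Hence
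\[
\psi(b)=\int_\D G\cdot(\eta\circ p_b)\,\omega_\D
\]
is a well-defined bounded smooth function on $B$. Convolution with a radial kernel commutes with the hyperbolic Laplacian, so
\[
\frac{\ddc\psi}{\omega_B}(b)=\int_\D G\,\ddc(\eta\circ p_b)=\eta(b)-\int\eta\circ p_b\,d\nu\ \ge\ \eta(b)-\frac{1+C/\lambda}{t},
\]
by \eqref{EqnKappa} for $u=f\circ p_b$. Therefore $t\,T_f(\Lcal)\le(1+C/\lambda)T(\omega_B)+O(1)$. Since $\lambda$ can be arbitrarily large,
\[
\liminf_{r\to\infty} T(\omega_B)/T_f(\Lcal)\ge\kappa(X,\Lcal).
\]

It remains to see that $\limsup N_\Ram/T(\omega_B)\ge1$. Give $\Omega^1_B$ the Poincar\'e metric, for which $\|dz\|=1-|z|^2$ on $\D$. Its curvature is $\omega_B=\|d\pi\|^{-2}\ddc|\pi|^2$. With $r=\eu^s$, the function $\Theta(s)=T(\omega_B,r)$ satisfies $\Theta''=4r^2\mu_r(\|d\pi\|^{-2})$ almost everywhere. By \eqref{EqnJensen} and the concavity of the logarithm,
\[
\Theta=N_\Ram+\tfrac12\mu_r(\log\|d\pi\|^{-2})+O(1)\le N_\Ram+\tfrac12\log\Theta''+O(1).
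\]
Borel's lemma gives $\Theta''\le(\Theta')^2\le\Theta^4$ for $s$ outside a set of finite measure. As $\Theta\to\infty$, we are done.
\end{proof}

The second bound refines the discriminant argument of Ullrich \cite{Ullrich} and Silverman \cite{Silverman}; compare \cite[Theorem 2.1]{GP}. Its negative term will give the boundary case of Theorem \ref{ThmLinear}.

\begin{lemma}\label{LemUpper}
Let $f\colon B\to\Pro^M$ be an algebroid map of degree $n$. Suppose that for general $z$ the set $f(\pi^{-1}(z))$ spans an $(n-1)$-plane $\Sigma(z)$, and extend $\Sigma$ to a holomorphic map from $\C$ to the Grassmannian. Then
\[
N_\Ram\le2T_f-\frac2nT_\Sigma+O(1).
\]
\end{lemma}

\begin{proof}
Since $B$ is not compact, $f$ lifts to $\hat f\colon B\to\C^{M+1}\setminus\{0\}$. For $\pi^{-1}(z)=\{b_1,\dots,b_n\}$, the vector $W(z)=\hat f(b_1)\wedge\dots\wedge\hat f(b_n)$ is defined up to sign, and $W\otimes W$ is a non-zero holomorphic section of $\Sigma^*\Ocal(-2)$. Expressing the coordinates of $\hat f$ in a local basis of $\pi_*\Ocal_B$, we see that this section is divisible by the discriminant of $\pi$. The divisor of the discriminant is $\pi_*\operatorname{div}d\pi$. Moreover $\|W\|\le\prod\|\hat f(b_i)\|$. So \eqref{EqnJensen} on $\C$ gives
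\[
nN_\Ram\le-2T_\Sigma+2n\,\mu_r(\log\|\hat f\|)+O(1)=-2T_\Sigma+2nT_f+O(1).\qedhere
\]
\end{proof}

\subsection{A bound for the conormal bundle}
Let $f\colon B\to\Pro^M$ be an algebroid map and let $\Gamma=(\pi,f)\colon B\to\C\times\Pro^M$. Its \emph{conormal bundle} is the rank $M$ subbundle
\[
\Ncal=\ker\big(\Gamma^*\Omega^1_{\C\times\Pro^M}\to\Omega^1_B\big),
\]
with the metric coming from the Euclidean and Fubini--Study metrics. A ramification bound controls the sum of the slopes of $\Ncal$. The next theorem controls their product.

\begin{theorem}[Conormal bound]\label{ThmConormal}
Let $f\colon B\to\Pro^M$ be a non-constant algebroid map of degree $n$, and let $k_1,\dots,k_M>0$. Suppose that for each $i$, every rank $i$ subbundle $\Fcal$ of the pull-back of $\Ncal$ to a finite cover of $B$ satisfies
\begin{equation}\label{EqnSlopes}
T(\Fcal)\le-(k_1+\dots+k_i)T_f+O(1),
\end{equation}
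where the bounded term may depend on $\Fcal$. Then $k_1\cdots k_M\le(1+1/M)^M\,n$.
\end{theorem}

We will filter polynomials by their order of vanishing along $\Gamma$, in the manner of Hartshorne \cite{Hartshorne} and Bost \cite{Bost}. Subbundles are then extracted from the resulting determinant by the instability flag of Kempf \cite{Kempf} and Ramanan--Ramanathan \cite{RR}. We first recall the form of their construction that we need. For $w=(w_{\beta,i})\in(\mathbb Z^M)^n$ and an $n$-tuple $b=(b_\beta)$ of upper triangular matrices, put $b^w=\prod_{\beta,i}(b_\beta)_{ii}^{w_{\beta,i}}$.

\begin{lemma}\label{LemKempf}
Let $W$ be a complex algebraic representation of $G=(\mathrm{GL}_M)^n$. Let $F\supseteq\C$ be an algebraically closed field and $0\ne v\in W_F$. Then there are
\begin{itemize}
\item a rational point $w$ of the convex hull of the weights of $W$, with $w_{\beta,1}\ge\dots\ge w_{\beta,M}$ for all $\beta$,
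\item a subspace $W'\subseteq W$ stable under upper triangular matrices, and $g\in G(F)$ with $gv\in W'_F$,
\item a homogeneous polynomial $\Phi\in\C[W']$ of some degree $p\ge1$, with $pw$ integral,
\end{itemize}
such that $\Phi(gv)\neq0$ and $\Phi(bx)=b^{pw}\Phi(x)$ for all upper triangular $b$ and all $x\in W'$.
\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the convex hull of the weights occurring in a vector $x$. There are finitely many such polytopes. Choose $g$ so that $\Delta(gv)$ is as far as possible from $0$ in the Euclidean norm, and let $w$ be its nearest point to $0$. The point $w$ is rational, and after multiplying $g$ by permutation matrices it is ordered as required. Let $W'$ and $W''$ be the sums of the weight spaces whose weights $\alpha$ satisfy $\langle\alpha,w\rangle\ge|w|^2$ and $\langle\alpha,w\rangle=|w|^2$ respectively. Then $gv\in W'_F$. Let $v''$ be its projection to $W''_F$.

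Let $L\subseteq G$ be the block diagonal subgroup whose blocks correspond to equal entries of $w$. We claim that $w\in\Delta(lv'')$ for every $l\in L(F)$. Otherwise $\Delta(lgv)$ would lie in the half-space $\langle\cdot,w\rangle\ge|w|^2$ and would miss $w$, so it would be farther from $0$ than $\Delta(gv)$.

Choose $N\ge 1$ with $Nw$ integral, so that $Nw$ is a character $\chi$ of $L$. By the claim and the Hilbert--Mumford criterion, $(v'')^N$ is semistable in the $L$-module $S^NW''\otimes\chi^{-1}$. Invariants over $F$ are spanned by invariants over $\C$. So there is a homogeneous $\Phi\in\C[W'']$, of some degree $p\ge1$ divisible by $N$, which transforms under $L$ by the character $pw$ and does not vanish at $v''$. Compose it with the projection $W'\to W''$. The block upper triangular group preserves $W'$ and acts on the quotient $W''$ through $L$, which gives the transformation rule.
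\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConormal}]
Fix $m\ge1$. Put $E=H^0(\Pro^M,\Ocal(m))$, $q=\dim E$ and $\Hcal=f^*\Ocal(1)$, and fix a hermitian product and an orthonormal basis on $E$.

\emph{Step 1: initial forms.}
Let $\Ecal_\nu\subseteq E\otimes\Ocal_\C$ be the sheaf of those $s(z,x)$ such that $s(\pi(b),\cdot)$ has multiplicity at least $\nu$ at $f(b)$, for all $b$. It is the kernel of a morphism to a locally free sheaf, hence a subbundle. We have $\Ecal_0=E\otimes\Ocal_\C$ and $\Ecal_{m+1}=0$. Put $\Qcal_\nu=\Ecal_\nu/\Ecal_{\nu+1}$.

Where $\pi$ is unramified, $\Gamma$ is locally a graph, and a section $s$ of $\Ecal_\nu$ lies in the $\nu$-th power of the ideal of that graph. By continuity, $s$ vanishes to order at least $\nu$ at every point $\Gamma(b)$, and its $\nu$-th differential in the variables $(z,x)$ lies in $S^\nu\Ncal\otimes\Hcal^m$. This defines a morphism
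\[
\iota_\nu\colon\pi^*\Qcal_\nu\to S^\nu\Ncal\otimes\Hcal^m .
\]
A local section of $\Qcal_\nu$ that is killed by $\iota_\nu$ on all $n$ sheets is zero.

We claim that, for $r$ outside a set of finite measure,
\begin{equation}\label{EqnSmall}
\mu_r(\log^+\|\iota_\nu\|)=o(T_f).
\end{equation}
Let $R$ be the finite set of ratios of non-zero Pl\"ucker coordinates of $\Ecal_\nu$. Each $\phi\in R$ is meromorphic on $\C$. It is a rational function of the coordinates of the branches of $f$, so its characteristic is $O(T_f)$. The lemma on the logarithmic derivative gives $\mu_r(\log^+|\phi^{(k)}/\phi|)=o(T_f)$ outside a set of finite measure. (For rational $\phi$ the left side is bounded.)

Let $z_0$ be a point where no $\phi\in R$ has a zero or a pole. Take the echelon basis of $\Ecal_\nu$ attached to a Pl\"ucker coordinate that is largest at $z_0$. Its non-zero entries are of the form $\pm\phi$, with $\phi\in R$ and $|\phi(z_0)|\le1$. A unit vector in the fibre of $\Ecal_\nu$ at $z_0$ has coefficients of modulus at most $1$ in this basis. Extend it to a section $s$ by keeping the coefficients constant. Then $\|\iota_\nu(s)\|\le C\sum_{k\le\nu}\|\partial_z^ks(z_0)\|$ above $z_0$, and so
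\[
\|\iota_\nu\|\le C'\sum_{\phi\in R}\sum_{k=0}^{\nu}|\phi^{(k)}/\phi|\circ\pi
\]
there, with $C,C'$ independent of $z_0$. This proves \eqref{EqnSmall}.

\emph{Step 2: the determinant.}
Let $B'\to\C$ be a Galois closure of $\pi$, with its $n$ maps $B'\to B$ over $\C$. Let $\Ncal_\beta$ and $\Hcal_\beta$, for $1\le\beta\le n$, be the corresponding pull-backs of $\Ncal$ and $\Hcal$. On $B'$ the morphism $\Qcal_\nu\to\bigoplus_\beta S^\nu\Ncal_\beta\otimes\Hcal_\beta^m$ is generically injective. Take its exterior power of order $\operatorname{rk}\Qcal_\nu$, select a non-zero component, and form the tensor product over $\nu$. The bundle $\bigotimes_\nu\det\Qcal_\nu$ is isometrically trivial. So we obtain integers $q_{\beta,\nu}\ge0$ with sum $q$ and a non-zero holomorphic section $v$ of
\[
\Mcal\otimes\bigotimes_{\beta,\nu}\bigwedge\nolimits^{q_{\beta,\nu}}S^\nu\Ncal_\beta,\qquad\text{where }\ \Mcal=\bigotimes_{\beta,\nu}\Hcal_\beta^{mq_{\beta,\nu}}.
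\]
Here $T(\Mcal)=mq\,T_f$. By \eqref{EqnSmall}, $\mu_r(\log^+\|v\|)=o(T_f)$ outside a set of finite measure.

\emph{Step 3: the flags.}
Let $W=\bigotimes_{\beta,\nu}\bigwedge^{q_{\beta,\nu}}S^\nu\C^M$, a representation of $(\mathrm{GL}_M)^n$. Write $v$ in meromorphic frames, and apply Lemma \ref{LemKempf} over the algebraic closure of the field of meromorphic functions on $B'$. After replacing $B'$ by a finite cover, $g$ is meromorphic, and we change the frames of the $\Ncal_\beta$ so that $v$ has coordinates $gv$. Let $\Fcal_{\beta,i}\subseteq\Ncal_\beta$ be the subbundle generically spanned by the first $i$ vectors of the new frame.

Two systems of frames adapted to these flags differ by upper triangular matrices. Hence the coordinates of $v$ in any adapted frames lie in $W'$, and applying $\Phi$ to them defines a non-zero section of
\[
\Mcal^p\otimes\bigotimes_{\beta,i}(\Fcal_{\beta,i}/\Fcal_{\beta,i-1})^{pw_{\beta,i}}
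=\Mcal^p\otimes\bigotimes_{\beta,i}(\det\Fcal_{\beta,i})^{p(w_{\beta,i}-w_{\beta,i+1})},
\]
where $w_{\beta,M+1}=0$. Computing in local holomorphic adapted frames shows that this section is holomorphic. Computing in orthonormal adapted frames shows that its norm is at most $C\|v\|^p$. All exponents on the right are non-negative, because $w$ is ordered and the weights of $W$ have non-negative entries. Now \eqref{EqnJensen} and \eqref{EqnSlopes} give
\[
0\le\Big(mq-\sum_{\beta,i}k_iw_{\beta,i}\Big)T_f+o(T_f)
\]
along a sequence $r\to\infty$. Thus $\sum k_iw_{\beta,i}\le mq$. By convexity, some weight of $W$ satisfies the same inequality.

\emph{Step 4: counting monomials.}
A weight of $\bigwedge^{l}S^\nu\C^M$ is a sum of $l$ distinct exponent vectors of degree $\nu$. So there is a list of $q$ vectors $\alpha\in\mathbb Z_{\ge0}^M$, none occurring more than $n$ times, on which the mean of the linear form $k(\alpha)=\sum k_i\alpha_i$ is at most $m$. Add up the indicator functions of the cubes $\alpha+[0,1)^M$. This gives a density on $\mathbb R^M_{\ge0}$, bounded by $n$ and of mass $q$, for which the mean of $k$ is at most $m+\frac12\sum k_i$.

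Among such densities the mean of $k$ is least for $n$ times the indicator function of the simplex $\{k\le\rho\}$, where $n\rho^M=M!\,q\,k_1\cdots k_M$. The least value is $M\rho/(M+1)$. As $M!\,q\ge m^M$, we get
\[
\frac{M}{M+1}\Big(\frac{k_1\cdots k_M}{n}\Big)^{1/M}m\le m+\frac12\sum_ik_i .
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Proof of the main results}

\subsection{The linear bound}

\begin{proof}[Proof of Proposition \ref{PropKappa}]
(i) We saw in Lemma \ref{LemLower} that $\kappa>0$ implies hyperbolicity. Conversely, if $X$ is hyperbolic, Brody's theorem gives $u^*\omega\le C\omega_\D$ for all $u\colon\D\to X$, and \eqref{EqnKappa} holds with $t=1/C$.

(ii) By the fundamental vanishing theorem \cite{Dem,SY}, sections of $E_{k,m}\otimes\Lcal^{-a}$ vanish on all entire curves. So $X$ is hyperbolic, and the space of holomorphic maps $\D\to X$ is compact. Let $P_1,\dots,P_l$ be a basis of these sections. For non-constant $u\colon\D\to X$ and $z\in\D$, put $u_z(\zeta)=u(z+\frac12(1-|z|^2)\zeta)$ for $\zeta\in\D$, and
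\[
\psi(z)=\log\max_i\|P_i(u_z)(0)\|=\log\max_i\|P_i(u)(z)\|+m\log\frac{1-|z|^2}{2}.
\]
Each $P_i(u)$ is a holomorphic section of $u^*\Lcal^{-a}$, so
\begin{equation}\label{EqnSubh}
\ddc\psi\ge a\,u^*\omega-m\,\omega_\D .
\end{equation}
By compactness, $\psi\le C$ with $C$ independent of $u$. At a point where $a\,u^*\omega>m\,\omega_\D$, the norm $\|u_z'(0)\|$ exceeds a fixed positive number. Compactness and the hypothesis then give $\psi(z)\ge1-C$, after enlarging $C$. So the constant function $-C$ satisfies \eqref{EqnSubh} on the open set $\{\psi<1-C\}$. It follows that $\max(\psi,-C)$ satisfies \eqref{EqnSubh} on all of $\D$. This function is bounded independently of $u$, and Jensen's formula gives \eqref{EqnKappa} with $t=a/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLinear}]
The variety $X$ is hyperbolic by Proposition \ref{PropKappa}. The sections of $\Lcal$ define an injective morphism $\phi\colon X\to\Pro^M$, and any $n$ distinct points of $\phi(X)$ are linearly independent.

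First we show that a plane of dimension less than $n$ meets $\phi(X)$ in a finite set. Otherwise some irreducible curve $Z\subseteq\phi(X)$ spans an $l$-plane with $l<n$. A general hyperplane section of $Z$ consists of $\deg Z$ distinct points in an $(l-1)$-plane, so $\deg Z\le l$. Then $Z$ is a rational normal curve, and $\phi^{-1}(Z)$ is a rational curve in $X$. This is impossible.

Suppose that $X^{(n)}$ is not hyperbolic, and let $f$ be a non-constant primitive algebroid map to $X$ of degree $d\le n$. Lemma \ref{LemUpper} applies to $\phi\circ f$. The pair $(f,\Sigma\circ\pi)$ takes values in the variety of pairs $(x,\Pi)$, where $\Pi$ is a $(d-1)$-plane through $\phi(x)$. This variety is finite over the Grassmannian, so the Pl\"ucker sheaf is ample on it. Hence $T_\Sigma\ge\epsilon\,T_f(\Lcal)+O(1)$ for some $\epsilon>0$, and
\[
N_\Ram\le(2-2\epsilon/d)\,T_f(\Lcal)+O(1).
\]
This contradicts Lemma \ref{LemLower}.

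For the last assertion, let $k\ge1$ be an integer with $2k\le\kappa(X,\Acal)$. Then $\Acal^k$ separates $k+1$ points and $\kappa(X,\Acal^k)\ge2$, so $h(X)\ge k+1$. If there is no such $k$, the assertion only says that $X$ is hyperbolic.
\end{proof}

\subsection{The multiplicative bound}

\begin{proof}[Proof of Theorem \ref{ThmMult}]
By decreasing the $a_j$ slightly and passing to the limit, we may assume that $\tau_j(X)>1+a_j+\dots+a_c$ for $j\le c$. Let $f\colon B\to X$ be a non-constant algebroid map of degree at most $h(X)+1$. If $j\le c$ and $\Lambda$ is a map to $\G_j$ tangent to $f$, defined on a finite cover of $B$, then \eqref{EqnTau} gives
\begin{equation}\label{EqnPlane}
T_\Lambda\ge(1+a_j+\dots+a_c)T_f+O(1),
\end{equation}
because $\varphi$ is bounded. Put $a_j=0$ for $j>c$, and $k_i=1+a_{M+1-i}$. By Theorem \ref{ThmConormal} it suffices to verify \eqref{EqnSlopes}. So let $\Fcal$ be a subbundle of rank $i$ of $\Ncal$ on a finite cover, which we again call $B$, and put $j=M+1-i$. We must show that
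\begin{equation}\label{EqnGoal}
T(\Fcal)+iT_f\le-(a_j+\dots+a_M)T_f+O(1).
\end{equation}

Let $V$ be the trivial bundle of linear forms on $\C^{M+1}$, and let $\Hcal=f^*\Ocal(1)$. The Euler sequence identifies $f^*\Omega^1_{\Pro^M}\otimes\Hcal$ with the bundle of linear forms that vanish at $f$. So $\Fcal\otimes\Hcal\subseteq\Hcal\,dz\oplus V$. Taking $i$-th exterior powers gives two morphisms of bounded norm,
\[
\xi_1\colon\det(\Fcal\otimes\Hcal)\to\Hcal\otimes\bigwedge\nolimits^{i-1}V,\qquad
\xi_2\colon\det(\Fcal\otimes\Hcal)\to\bigwedge\nolimits^{i}V .
\]
We have $\xi_2\neq0$, because $dz$ does not lie in $\Ncal$ at a general point. Applying \eqref{EqnJensen} to a non-zero coordinate of $\xi_2$ gives $T(\Fcal)+iT_f\le O(1)$. This is \eqref{EqnGoal} when $j>c$.

Now let $j\le c$. The elements of $(\Fcal\otimes\Hcal)\cap V$ are linear forms that vanish on the tangent line of $f$. If $\xi_1\neq0$, this intersection generically has dimension $i-1$, and $\xi_1$ is its Pl\"ucker vector. If $\xi_1=0$, it has dimension $i$, and the contraction of $\xi_2$ with a general constant vector is the Pl\"ucker vector of a subspace of dimension $i-1$. In both cases these $i-1$ forms cut out a $j$-plane. It extends to a holomorphic map $\Lambda\colon B\to\G_j$ tangent to $f$, and we have a non-zero bounded morphism from $\det(\Fcal\otimes\Hcal)$ to either $\Hcal\otimes\Lambda^*\Ocal(-1)$ or $\Lambda^*\Ocal(-1)$. Thus
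\[
T(\Fcal)+iT_f\le T_f-T_\Lambda+O(1),
\]
and \eqref{EqnGoal} follows from \eqref{EqnPlane}. For the last assertion of the theorem, take $a_j=(t_j-1)/c$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Let $Z\subseteq\Pro^1\times\Pro^c\subseteq\Pro^{2c+1}$ be a smooth curve cut out by $c$ general divisors of bidegree $(b,d)$. Put $\Acal=\Ocal(1,1)|_Z$ and $\Dcal=\Ocal(b,d)|_Z$. The projection to $\Pro^1$ has degree $d^c$, so
\[
h(Z)+1\le d^c,\qquad\deg\Acal=d^c+cb\,d^{c-1},\qquad\deg\Dcal=(c+1)b\,d^c .
\]

(i) Take $c=1$ and $d=\lfloor s/2\rfloor+2$. For large $b$,
\[
\sigma(Z,\Acal)=\frac{\deg K_Z}{\deg\Acal}=\frac{2(bd-b-d)}{b+d}>s,
\]
because the limit as $b\to\infty$ is $2(d-1)>s$. Let $X=Z\times Y^{N-1}$ with the Segre polarization, where $Y$ is a smooth plane curve of large degree $l$. The integrals in \eqref{EqnKappa} add up over the factors, so
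\[
1/\kappa(X,\Ocal(1))\le1/\sigma(Z,\Acal)+(N-1)/(l-3)<1/s .
\]
We have $h(X)\le h(Z)\le d-1$, and Theorem \ref{ThmLinear} gives equality.

(ii) The twisted normal bundle $N_{Z/\Pro^{2c+1}}\otimes\Acal^{-1}$ is globally generated, and it has $(\Dcal\otimes\Acal^{-1})^{\oplus c}$ as a subbundle. The variety $I_j$ is its Grassmann bundle of subspaces of dimension $j-1$, and the Pl\"ucker sheaf is the determinant of the universal quotient $\Qcal$. Let $j\le c$. At any point of $I_j$, some $c-j+1$ of the $c$ summands are independent in $\Qcal$, and global sections complete them to a basis. Hence $\det\Qcal\otimes(\Dcal\otimes\Acal^{-1})^{-(c-j+1)}$ is globally generated. With $\theta=\deg\Dcal/\deg\Acal$, this gives
\[
\tau_j(Z)\ge(c-j+1)(\theta-1).
\]
So for $\theta>2$ Theorem \ref{ThmMult} applies with all $a_j=\theta-2$, while
\[
\frac{h(Z)+1}{\prod_j(1+a_j)}\le\Big(\frac{d}{\theta-1}\Big)^c .
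\]
As $b\to\infty$ we have $\theta\to d(1+1/c)$. Letting then $d\to\infty$, the right side tends to $(1+1/c)^{-c}$, and $h(Z)\to\infty$ by Theorem \ref{ThmMult}. Finally $(1+1/c)^{-c}\to1/\eu$.
\end{proof}

\section{Applications}

\subsection{Complete intersections}
In this subsection the constants in $\gg$ depend only on $M$. We use two known results.

The first is that a general hypersurface of sufficiently large degree $d$ in $\Pro^M$ satisfies the hypothesis of Proposition \ref{PropKappa}(ii) for $\Ocal(1)$, with $a/m\gg d$. This is how hypersurfaces are treated in \cite{CCR}. Namely, in $\Pro^{2M}$ there are jet differentials with $a/m\gg d$ whose common regular zeros lie over a proper subvariety of the hypersurface \cite{DMR,BK}. By the argument of \cite{RY}, the codimension of this subvariety goes up by one whenever the ambient dimension goes down by one, so in $\Pro^M$ it is empty.

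The second is Kneser's theorem for fields, due to Hou, Leung and Xiang \cite{HLX}. Let $K'/K$ be a finite separable extension, let $U\subseteq K'$ be a non-zero $K$-subspace, and let $U^k$ be the span of the products of $k$ elements of $U$. Then
\begin{equation}\label{EqnKneser}
\dim_KU^2\ge2\dim_KU-[K_1:K],\quad\text{where $K_1$ is the field }\{x\in K':xU^2\subseteq U^2\}.
\end{equation}

We also need a Castelnuovo-type estimate. Write $H_V$ for the Hilbert function of a reduced projective scheme $V$.

\begin{lemma}\label{LemGrowth}
Let $V$ be reduced of pure dimension $j$, over an algebraically closed field of characteristic $0$. Then $H_V(tk)\ge t^jH_V(k)/(j+1)!$ for all integers $t,k\ge1$.
\end{lemma}

\begin{proof}
After a Veronese embedding we may assume $k=1$. Let $V_0$ be a general linear section of dimension $0$. A general hyperplane section $V'$ satisfies $H_V(t)-H_V(t-1)\ge H_{V'}(t)$. Induction on $j$ then gives $H_V(t)\ge\binom{t-1+j}{j}H_{V_0}(1)\ge t^jH_{V_0}(1)/j!$.

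For each irreducible component $Y$ of $V$, the set $V_0\cap Y$ spans a subspace of codimension $j$ in the span of $Y$. Each further general section enlarges this subspace until it is the whole span. So $j+1$ general sections together span the same space as $V$, and $H_V(1)\le(j+1)H_{V_0}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCI}]
The upper bound is \eqref{EqnUpper}. For the lower bound we may assume that $d_1$ is large, by decreasing $\epsilon_M$. Since $X$ lies in a general hypersurface of degree $d_1$, we have $\kappa(X,\Ocal(1))\gg d_1$.

We impose one more open condition on $X$. For $j\le c$, $k\le d_j$ and $1\le p\le q$, consider the tuples $(x_1,\dots,x_q)$ of points of $\Pro^M$ such that
\begin{itemize}
\item they impose independent conditions on forms of degree $d_j$, and
\item $x_{p+1},\dots,x_q$ lie in the base locus of the forms of degree $k$ through $x_1,\dots,x_p$, at points where it has local dimension less than $j$.
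\end{itemize}
They form a constructible set of dimension at most $Mp+(j-1)q$. Vanishing on such a tuple imposes $jq$ independent linear conditions on the first $j$ equations of $X$. Hence a general $X$ contains no such tuple with $q>Mp$. Only finitely many $(j,k,p,q)$ occur, so this holds on a non-empty Zariski open set. It is a statement about the emptiness of constructible sets, so it remains true over any algebraically closed extension of $\C$.

Let $f\colon B\to X$ be a non-constant primitive algebroid map of degree $n\le h(X)+1$. Let $K\subseteq K'$ be the fields of meromorphic functions on $\C$ and $B$. Then $f$ is a point of $X(K')$, and its conjugates form a Galois orbit $S\subseteq X(\overline K)$ of $n$ points. Write $H=H_S$. If $U\subseteq K'$ is the $K$-span of $1$ and the affine coordinates of $f$, then $U$ generates $K'$ and $H(k)=\dim_KU^k$. We record two properties of $H$.

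\smallskip
(a) \emph{If $H(k)=n$ with $k\ge1$, then $k\gg d_1$.} Indeed, Lemma \ref{LemUpper} applies to $f$ followed by the $k$-th Veronese embedding. With Lemma \ref{LemLower} this gives $2k\ge\kappa(X,\Ocal(1))$.

\smallskip
(b) \emph{$H(2k)\ge\min(n,\frac43H(k))$ for $k\ge1$.} Apply \eqref{EqnKneser} to $U^k$. The space $U^{2k}$ is a $K_1$-vector space containing $K_1$. If it equals $K_1$, then it is a field containing $U$, so it is $K'$. Otherwise $[K_1:K]\le H(2k)/2$, and \eqref{EqnKneser} gives the claim.

\smallskip
For $1\le j\le c$, let $k_j$ be the least $k\ge1$ such that the base locus of the forms of degree $k$ through $S$ has local dimension less than $j$ at one point of $S$, and hence at all of them. Then $k_1\ge\dots\ge k_c$. We claim that
\begin{equation}\label{Eqnkj}
k_j\gg d_j .
\end{equation}
Fix $i$, depending only on $M$, with $(4/3)^i>M$. We may assume $2^ik_j\le d_j$. Choose $p=H(k_j)$ points of $S$ that are independent in degree $k_j$, and complete them to $q=H(d_j)$ points of $S$ that are independent in degree $d_j$. A form of degree $k_j$ through the first $p$ points vanishes on $S$. So this is a tuple of the kind considered above, and
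\[
H(2^ik_j)\le H(d_j)\le M\,H(k_j).
\]
By (b) this forces $H(2^ik_j)=n$. By (a) we get $k_j\gg d_1\ge d_j$, which proves \eqref{Eqnkj}.

Suppose that $tk<k_j$. The base locus in degree $tk$ then contains a reduced scheme $V\supseteq S$ of pure dimension $j$. We have $H_V(tk)=H(tk)$ and $H_V(k)\ge H(k)$. So Lemma \ref{LemGrowth} gives $H(tk)\gg t^jH(k)$.

Let $m_j$ be the largest power of $2$ less than $k_j$, with $m_j=1$ if $k_j=1$, and put $m_{c+1}=1$. Then $m_{j+1}$ divides $m_j$, and $H(m_j)\gg(m_j/m_{j+1})^jH(m_{j+1})$. (This is trivial when $k_j=1$.) Multiplying these inequalities and using $m_j\ge k_j/2$ and \eqref{Eqnkj}, we conclude that
\[
h(X)+1\ge n\ge H(m_1)\gg m_1\cdots m_c\gg d_1\cdots d_c.\qedhere
\]
\end{proof}

\subsection{Subvarieties of abelian varieties}
Fix $X\subseteq A\subseteq\Pro^M$ and write $\delta=\delta(X)$. We use Ax's theorem \cite{Ax} (see also \cite{Kirby}) in the following form. Let $\gamma\colon\D\to\Lie A$ be holomorphic and non-constant, and let $Y$ be the Zariski closure of the image of $\exp\gamma$. Then the Zariski closure of the image of $(\gamma,\exp\gamma)$ in $\Lie A\times A$ has dimension at least $\dim\langle Y\rangle+1$.

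If $\gamma$ lies in a linear subspace of dimension $j$, this gives $j+\dim Y>\dim\langle Y\rangle$. Consequently, for every $p\in A$,
\begin{equation}\label{EqnAx}
\exp^{-1}(X-p)\text{ meets every linear subspace of dimension at most $\delta$ in a discrete set.}
\end{equation}
At scale $1/\ell$, the variety $X_\ell$ looks like one of the sets $\exp^{-1}(X-p)$. We use this to bound $\tau_j(X_\ell)$. The idea of reading curvature bounds from rescaled limits appears in the work of Mohsen \cite{Mohsen}.

\begin{lemma}\label{LemTau}
Let $1\le j\le\delta$. There is $\epsilon_0>0$ such that $\tau_j(X_\ell)\ge\epsilon_0\ell^2$ for all large $\ell$.
\end{lemma}

\begin{proof}
By a \emph{chart} we mean a unitary transform of the affine chart $[1:x:y]$ of $\Pro^M$, with $(x,y)\in\C^j\times\C^{M-j}$. Its centre is the point $x=y=0$. We claim that there is $0<\epsilon<1$ with the following property. For all large $\ell$ and every chart centred on $X_\ell$, there is $R\in[1,2]$ such that
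\begin{equation}\label{EqnShell}
X_\ell\cap\big\{\,\big||\ell x|-R\big|\le\epsilon,\ |\ell y|\le4\epsilon\,\big\}=\emptyset .
\end{equation}

Suppose not. Then there are $\ell_i\to\infty$ and charts with centres $o_i\in X_{\ell_i}$ for which \eqref{EqnShell} fails for all $R$, with $\epsilon=1/i$. We may assume that the charts converge and that $\ell_io_i\to p\in A$. The maps $\zeta\mapsto\ell_i\cdot(x,y)\big(o_i+\exp(\zeta/\ell_i)\big)$ converge locally uniformly to an injective linear map $D\colon\Lie A\to\C^M$. Every point of $A$ at distance $O(1/\ell_i)$ from $o_i$ has the form $o_i+\exp(\zeta/\ell_i)$ with $\zeta$ bounded, and it lies in $X_{\ell_i}$ exactly when $\ell_io_i+\exp\zeta\in X$. Passing to the limit, we find that $D(\exp^{-1}(X-p))$ meets the sphere $\{|x|=R,\ y=0\}$ for every $R\in[1,2]$. This contradicts \eqref{EqnAx} and proves the claim.

Fix a chart centred on $X_\ell$, and $R$ as in \eqref{EqnShell}. The $j$-planes with an equation $y=Px+Q$ give coordinates $(x,P,Q)$ on an open subset of $\F_j$. We use the operator norm for $P$. Fix once and for all a smooth function $0\le\chi(P,\eta)\le1$, supported in $|P|,|\eta|\le\epsilon$ and equal to $1$ for $|P|,|\eta|\le\epsilon/2$. Let $\theta$ be a smooth function on $\C^j$, supported in the ball of radius $R+\epsilon$ and equal to $1$ on the ball of radius $R$. Then
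\[
\varphi_0=\theta(\ell x)\,\chi(P,\ell Q)\,|\ell x|^2
\]
extends by zero to a smooth function on $\F_j$. On its support we have $|\ell y|\le4\epsilon$.

Let $\Lambda$ be tangent to a curve $u$ in $X_\ell$, and denote derivatives in a local parameter $z$ by primes. Consider a point where $(u,\Lambda)$ lies in the support of $\varphi_0$. By \eqref{EqnShell} we have $|\ell x|<R-\epsilon$ there, so $\theta(\ell x)=1$ nearby. Differentiating $y=Px+Q$ and using the tangency $y'=Px'$ gives $Q'=-P'x$. Hence $|\ell Q'|\le2|P'|$. The Levi form of $\chi(P,\eta)|\xi|^2$, evaluated on $(\xi',P',\eta')=(\ell x',P',\ell Q')$, now gives
\[
\partial_z\partial_{\bar z}\,\varphi_0(u,\Lambda)\ge\chi\,\ell^2|x'|^2-C\ell\,|x'|\,|P'|-C|P'|^2 .
\]
Here and below the constants are positive and independent of $\ell$, of the chart and of $(u,\Lambda)$. On the support, $|x'|$ is comparable to $\|u'\|$, and $|P'|\le C\|\Lambda'\|$.

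Choose a maximal $\epsilon/(8\ell)$-separated subset of $X_\ell$, for the Fubini--Study distance normalized to be Euclidean at the centre of a chart. At each of its points take a bounded number of charts, such that every $j$-dimensional direction is the graph of some $P$ with $|P|\le\epsilon/2$ in one of them. Let $\varphi$ be the sum of the corresponding functions $\varphi_0$. Their supports have bounded overlap. At each point of $\F_j$ above $X_\ell$, at least one term has $|\ell x|<1$ and $\chi=1$. Therefore
\[
\partial_z\partial_{\bar z}\,\varphi(u,\Lambda)\ge c_1\ell^2\|u'\|^2-C_1\ell\,\|u'\|\,\|\Lambda'\|-C_1\|\Lambda'\|^2\ge\frac{c_1}{2}\ell^2\|u'\|^2-C_2\|\Lambda'\|^2 .
\]
After multiplying $\varphi$ by a constant, this is \eqref{EqnTau} with $t=\epsilon_0\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAb}]
The lower bound is trivial if $\delta=0$ or if $\ell$ is bounded. Otherwise it follows from Lemma \ref{LemTau} and Theorem \ref{ThmMult}, with $c=\delta$ and all $t_j$ equal to a small multiple of $\ell^2$.

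For the upper bound, choose an irreducible $Y\subseteq X$ of positive dimension and of codimension $\delta$ in $\langle Y\rangle=p+A'$. Choose $p'$ with $\ell p'=p$. The preimage of $Y$ under $[\ell]\colon p'+A'\to p+A'$ is contained in $X_\ell$. It has degree $\ell^{2\delta}\deg Y$, because $[\ell]^*$ acts on $H^{2\delta}(A')$ as multiplication by $\ell^{2\delta}$. Now apply \eqref{EqnUpper} to one of its components.
\end{proof}

\end{document}
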